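\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Helices of minimal rank on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Polishchuk's theorem that the full exceptional
collections of vector bundles on a Fano threefold with $b_2=1$ and $b_3=0$ form a
single orbit of the braid group $B_4$. The main point is that a helix of minimal
total rank contains every line bundle and, on $V_{22}$, a bundle of slope $1/2$.
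The proof uses neither Nogin's theorem on semiorthogonal bases of $K_0$ nor K3
surfaces.
\end{abstract}

\maketitle

\section{Background and statement of the results}

General references for exceptional collections and helices are \cite{Bondal},
\cite{BP} and \cite{GK}.

Throughout, $X$ is a smooth complex Fano threefold with $b_2=1$ and $b_3=0$.
Let $H$ be the ample generator of $\operatorname{Pic}X\simeq\Z$, and write
$-K=kH$. The classification (see \cite{IP}) leaves four possibilities, for which
we also record the number $N=kH^3/2$:
$$
\begin{array}{c|cccc}
X&\PP^3&\text{quadric}&V_5&V_{22}\\ \hline
k&4&3&2&1\\
N&2&3&5&11
\end{array}
$$
The {\it degree} of a sheaf $E$ is defined by $c_1(E)=(\deg E)H$, and the
{\it slope} of a bundle is $\mu(E)=\deg E/\rk E$.

By a {\it collection} we always mean a full exceptional collection of vector
bundles on $X$. It has four terms $(E_1,E_2,E_3,E_4)$, with $\Ext^*(E_i,E_j)=0$
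for $i>j$, and their classes form a basis of $K_0(X)$. We use two basic facts of
helix theory, due to Bondal \cite{Bondal} (see \cite{Posic} for local freeness).
The first one defines the action of $B_4$ on collections.

\smallskip
\noindent
(M1) If $(E,F)$ are adjacent terms of a collection, then
$h=\chi(E,F)$ equals $\dim\Hom(E,F)$, and evaluation and coevaluation give exact
sequences of bundles
\begin{equation}\label{mut-eq}
0\to L_EF\to E^{\oplus h}\to F\to0,\qquad
0\to E\to F^{\oplus h}\to R_FE\to0.
\end{equation}
Replacing $(E,F)$ by $(L_EF,E)$ or by $(F,R_FE)$ gives another collection. These
{\it mutations} are the actions of the standard generators of $B_4$ and of their
inverses.

\smallskip
\noindent
(M2) Extend a collection to its {\it helix} $(E_i)_{i\in\Z}$ by the rule
$E_{i+4}=E_i(-K)$. Then any four consecutive terms form a collection in the same
$B_4$-orbit.

\begin{thm}[Polishchuk \cite{Pol}]\label{main-thm}
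Any two full exceptional collections of vector bundles on $X$ lie in the same
$B_4$-orbit.
\end{thm}

As explained in \cite{Pol}, this is the same as transitivity on simple helices,
taken up to a shift.

The proof in \cite{Pol} has two parts. The harder one is quoted from Nogin
\cite{Nogin}, who proved transitivity on semiorthogonal bases of $K_0(X)$. The
other shows that a term of a collection is determined by its class, by
restricting to an anticanonical K3 surface and applying theorems of Moishezon and
Mukai. Nordskova and Van den Bergh \cite{NVdB} found a second proof, which gives
more: it covers full exceptional collections of arbitrary complexes and shows that
the action is free. It rests on the work of Bayer and Bridgeland on stability
conditions on K3 surfaces. On the numerical side, Loginov and Orlov \cite{LO} have
classified the Euler matrices of helices on three-dimensional noncommutative
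minifolds, using character varieties and subgroups of the modular group.

We will not need to classify bases of $K_0(X)$, or to show that a general term of
a collection is determined by its class. Instead, we find two specific bundles in
every orbit. Call a collection {\it minimal} if the sum of the ranks of its terms
is the smallest in its orbit.

\begin{thm}\label{slope-thm}
Let $p$ and $q>0$ be integers with $9q^2<5N$. Then the helix of a minimal
collection has a term of slope $p/q$.
\end{thm}

Lowering ranks by mutations, with the help of an equation of Markov type, is the
method used by Rudakov \cite{Rud} on $\PP^2$ and by Nogin \cite{Nogin90},
\cite{Nogin} for helices of period four. Our relation \eqref{ptolemy-eq} is an
equation of this kind. The argument is short because we do not solve it, and use
it only to bound the gaps between consecutive slopes.

We also need the following two uniqueness statements.

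\begin{prop}\label{rk2-prop}
Let $X$ be of type $V_{22}$. Suppose that two collections begin with $(\OO,E)$ and
$(\OO,F)$, where $E$ and $F$ have rank $2$ and degree $1$. Then $E\simeq F$.
\end{prop}

\begin{prop}\label{pair-prop}
Two collections with the same first two terms lie in the same orbit.
\end{prop}

The first is a version of the known uniqueness of Mukai's rank $2$ bundle
(cf.\ \cite[Prop.~B.1.5]{KPS}). The second amounts to the two-vertex case of a
theorem of Crawley-Boevey \cite{CB}. The idea of fixing two line bundles and
working in the category generated by the other two terms is Bondal's, as reported
in \cite{Pol}. Theorem \ref{slope-thm} and both propositions are proved directly in
Section 2. Let us deduce the main theorem from them.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Take a minimal collection in a given orbit. Put $\nu=1$ if $k\ge2$, and $\nu=1/2$
if $k=1$, so that $0<\nu<k$. We always have $9<5N$, and $36<5N$ when $k=1$. By
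Theorem \ref{slope-thm}, the helix has a term of slope $0$ and a term $G$ of slope
$\nu$. The rank and degree of an exceptional bundle are coprime
(Lemma \ref{RR-lem}(ii) below). Hence the first of these terms is $\OO$, while $G$
is $\OO(H)$ if $k\ge2$, and has rank $2$ and degree $1$ if $k=1$.

Number the helix so that $E_1=\OO$. By \eqref{mut-eq} and induction, $E_i$ is
globally generated for $i\ge1$, and $E_i^*$ is globally generated for $i\le1$.
Thus $\mu(E_i)\le0$ for $i\le1$, and $\mu(E_i)=\mu(E_{i-4})+k\ge k$ for $i\ge5$.
So $G$ is one of $E_2,E_3,E_4$. Mutating the terms between $\OO$ and $G$ to the
right through $G$, we get a collection in our orbit that begins with $(\OO,G)$.

The bundle $G$ is the same for all orbits: this is clear for $k\ge2$, and is
Proposition \ref{rk2-prop} for $k=1$. By Proposition \ref{pair-prop}, there is only
one orbit.
\end{proof}

\section{Proofs via the class of a point}

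We begin with standard consequences of the Riemann--Roch formula.

\begin{lem}\label{RR-lem}
Let $E$ and $F$ be exceptional bundles on $X$, of ranks $r,s$ and degrees $d,e$.

(i) One has $rs\bigl(\chi(E,F)+\chi(F,E)\bigr)=r^2+s^2+N(re-sd)^2$.

(ii) The integers $r$ and $d$ are coprime.

(iii) If $\Ext^*(F,E)=0$, then $\chi(E,F)\ge3$.
\end{lem}

\begin{proof}
(i) By Kodaira vanishing, $\OO$ is exceptional. In particular $\chi(\OO)=1$, so
Riemann--Roch gives $\chi(V)+\chi(V^*)=2\rk V+kH\cdot\ch_2(V)$ for every bundle
$V$. Put $\alpha=r+kH\cdot\ch_2(E)$ and $\beta=s+kH\cdot\ch_2(F)$. For
$V=E^*\otimes F$ we get
$$\chi(E,F)+\chi(F,E)=s\alpha+r\beta-2Nde.$$
Applied to the pairs $(E,E)$ and $(F,F)$, this formula gives
\begin{equation}\label{ch2-eq}
r\alpha=1+Nd^2,\qquad s\beta=1+Ne^2.
\end{equation}
Substituting these values of $\alpha$ and $\beta$ proves (i).

\noindent
(ii) Taking $F=\OO$ in (i), we see that $r$ divides $1+Nd^2$.

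\noindent
(iii) By (i), $\chi(E,F)\ge2$, and equality forces $r=s$ and $d=e$. In that case
\eqref{ch2-eq} gives $\ch_2(E)=\ch_2(F)$, because $H^4(X,\Q)$ is one-dimensional.
So $\ch(F)-\ch(E)$ is $t$ times the class of a point, where
$t=\chi(F)-\chi(E)\in\Z$. Then $rt=\chi(E,F)-\chi(E,E)=1$. Hence $E$ and $F$ are
line bundles of the same degree, which contradicts $\Hom(F,E)=0$.
\end{proof}

Given a helix $(E_i)$, denote by $r_i$, $d_i$, $\mu_i$ the rank, degree and slope
of $E_i$, and set
$$h_i=\chi(E_i,E_{i+1}),\qquad
m_i=r_id_{i+1}-r_{i+1}d_i=r_ir_{i+1}(\mu_{i+1}-\mu_i).$$
Lemma \ref{RR-lem} says that
\begin{equation}\label{adj-eq}
h_ir_ir_{i+1}=r_i^2+r_{i+1}^2+Nm_i^2,\qquad h_i\ge3.
\end{equation}

\begin{lem}\label{point-lem}
For every collection one has $|m_1|=|m_3|$ and
$$N|m_1m_2|\le r_1r_3+r_2r_4.$$
\end{lem}

\begin{proof}
For a point $x\in X$, write $[\OO_x]=\sum_{i=1}^4 n_i[E_i]$ in $K_0(X)$. We have
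$\chi(\OO_x,E_i)=-r_i$ and $\chi(E_i,\OO_x)=r_i$. Using the first equality for
$i=1,2$ and the second for $i=3,4$, we find
$$n_1=-r_1,\qquad n_2+h_1n_1=-r_2,\qquad n_3+h_3n_4=r_3,\qquad n_4=r_4.$$
By \eqref{adj-eq}, the four numbers $n_ir_i$ are therefore
$$-r_1^2,\qquad r_1^2+Nm_1^2,\qquad -r_4^2-Nm_3^2,\qquad r_4^2.$$
Since $\sum n_ir_i=\rk\OO_x=0$, we get $m_1^2=m_3^2$. Since
$\sum n_ir_i\mu_i=\deg\OO_x=0$, we then get
$$Nm_1^2(\mu_3-\mu_2)=r_1^2(\mu_2-\mu_1)+r_4^2(\mu_4-\mu_3).$$
After multiplication by $r_2r_3$ this reads
\begin{equation}\label{ptolemy-eq}
Nm_1^2m_2=r_1r_3m_1+r_2r_4m_3.
\end{equation}
The required inequality is trivial if $m_1=0$. Otherwise, take absolute values in
\eqref{ptolemy-eq} and divide by $|m_1|=|m_3|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope-thm}]
By (M2), any four consecutive terms of the helix form a minimal collection. We
claim that for every $i$
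\begin{equation}\label{min-eq}
9Nm_i^2\ge5\max(r_i,r_{i+1})^2.
\end{equation}
Let $a\ge b$ be the ranks $r_i,r_{i+1}$ in decreasing order. One of the two
mutations of $(E_i,E_{i+1})$ replaces a bundle of rank $a$ by one of rank
$h_ib-a$. So minimality gives $h_ib\ge2a$. Using this inequality and $h_i\ge3$ in
\eqref{adj-eq}, we obtain
$$Nm_i^2\ge a^2-b^2\qquad\text{and}\qquad Nm_i^2\ge3ab-a^2-b^2.$$
On the interval $0\le b\le a$ the first bound decreases with $b$ and the second
increases. Both equal $5a^2/9$ at $b=2a/3$, and \eqref{min-eq} follows.

Suppose that no term has slope $p/q$. Since $\mu_{i+4}=\mu_i+k$, we can shift the
numbering so that $\mu_2<p/q<\mu_3$. Then
$$qm_2=r_2(qd_3-pr_3)+r_3(pr_2-qd_2)\ge r_2+r_3,$$
because both brackets are positive integers. Put $R=\max(r_1,r_4)$. By
Lemma \ref{point-lem},
$$N|m_1|m_2\le R(r_2+r_3)\le Rqm_2,$$
so $N|m_1|\le Rq$. On the other hand, $|m_1|=|m_3|$, so \eqref{min-eq} for $i=1$
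and $i=3$ gives $5R^2\le9Nm_1^2$. Therefore
$$5NR^2\le9N^2m_1^2\le9q^2R^2,$$
contrary to the assumption $9q^2<5N$.
\end{proof}

For Proposition \ref{rk2-prop} we use a familiar property of globally generated
bundles of degree $1$.

\begin{lem}\label{gen-lem}
Let $U$ and $V$ be globally generated bundles of degree $1$ on $X$ with
$\Hom(U,\OO)=\Hom(V,\OO)=0$. Then every nonzero map $U\to V$ is generically
surjective.
\end{lem}

\begin{proof}
Let $T$ be a torsion-free quotient of $U$ or of $V$, of rank $t>0$. As $T$ is
globally generated, there is an injection $\OO^{\oplus t}\to T$ with torsion
cokernel. If this cokernel were supported in codimension $\ge2$, we would have
$T\subset T^{**}\simeq\OO^{\oplus t}$, although $\Hom(T,\OO)=0$. So its support
contains a divisor, and $\deg T\ge1$.

Now let $I$ be the image of a nonzero map $U\to V$, and let $J$ be the quotient of
$V/I$ by its torsion. If $J\ne0$, then $1=\deg V\ge\deg I+\deg J\ge2$, which is
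absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rk2-prop}]
Here $K=-H$ and $N=11$. Since $E$ and $F$ have rank $2$ and degree $1$, we have
$E^*\simeq E(K)$ and $F^*\simeq F(K)$. In particular
$E^*\otimes F\simeq F^*\otimes E$, so Lemma \ref{RR-lem}(i) gives $\chi(E,F)=1$.
The same lemma gives $\chi(\OO,E)=8$. Dualizing the first sequence in
\eqref{mut-eq} for the pair $(\OO,E)$, we get
$$0\to E^*\to\OO^{\oplus8}\to V\to0,\qquad V=(L_{\OO}E)^*.$$
The bundles $E$, $F$ and $V$ have degree $1$ and are globally generated. They have
no nonzero maps to $\OO$, because the pairs $(\OO,E)$, $(\OO,F)$ and
$(L_{\OO}E,\OO)$ are exceptional. As $\rk F=2<6=\rk V$, Lemma \ref{gen-lem} shows
that $\Hom(F,V)=0$. Using Serre duality and $\Ext^*(F,\OO)=0$, we deduce
$$\Ext^2(E,F)^*\simeq\Ext^1(F,E^*)\simeq\Hom(F,V)=0.$$
Since $\chi(E,F)=1$, there is a nonzero map $f\colon E\to F$. By
Lemma \ref{gen-lem} again, $\det f\colon\OO(H)\to\OO(H)$ is nonzero. So it is a
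nonzero constant, and $f$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair-prop}]
Let the collections be $(E_1,E_2,A,B)$ and $(E_1,E_2,A',B')$. The pairs $(A,B)$ and
$(A',B')$ generate the same triangulated subcategory $\DD\subset D^b(X)$, namely
the left orthogonal to $E_1$ and $E_2$. Write $[A']=u[A]+v[B]$ and $h=\chi(A,B)$.
Then
$$u^2+huv+v^2=\chi(A',A')=1.$$
By \eqref{mut-eq}, the two mutations of $(A,B)$ change $(u,v)$ into $(v+hu,-u)$ and
$(-v,u+hv)$. If $0<|u|\le|v|$, then $|v+hu|=(u^2-1)/|v|<|v|$, so the first of
these lowers $|u|+|v|$. Likewise, the second lowers it if $0<|v|\le|u|$. Thus after
mutating $(A,B)$ we may assume that $uv=0$. After one more mutation if necessary,
$v=0$, that is, $\chi(B,A')=0$.

By tilting theory \cite{Bondal}, the functor $R\Hom(A\oplus B,-)$ identifies $\DD$
with the bounded derived category of finite-dimensional modules over
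$\End(A\oplus B)$. This is the path algebra of the quiver with two vertices and
$h$ parallel arrows. It is hereditary, so every complex of modules splits as the
sum of its shifted cohomology modules. Since $A'$ is indecomposable,
$\Ext^*(A\oplus B,A')$ is concentrated in one degree. Hence $\chi(B,A')=0$ implies
$\Ext^*(B,A')=0$. Therefore $A'$ lies in the subcategory generated by $A$, which
consists of sums of shifts of $A$, and so $A'\simeq A$. Finally,
$\Ext^*(B',A)=0$, so $B'$ lies in the subcategory generated by $B$, and
$B'\simeq B$.
\end{proof}

\end{document}
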